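\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title[Wells with exactly $N$ brake orbits]{Potential wells with exactly $N$ brake orbits using boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J46, 37J40, 58C15, 70H12}

\begin{document}

\begin{abstract}
Seifert's conjecture predicts at least $N$ brake orbits in a potential well homeomorphic to an $N$-disk. We study the case of equality. We show that every small perturbation of the metric and of the potential of a nonresonant Diophantine oscillator has exactly $N$ periodic orbits at a given energy, once the potential is corrected in a thin layer at the boundary of the well. Hence Seifert's number is attained on every Riemannian manifold. For $N\ge5$, a resonant version gives convex potentials on $\R^N$ with exactly $N$ brake orbits, although periodic orbits fill all but an arbitrarily small fraction of the energy level.
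\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a Riemannian manifold of dimension $N\ge2$, let $V\colon M\to\R$ be a smooth ($C^\infty$) function, and let $E$ be a regular value of $V$ such that the \emph{potential well} $\{V\le E\}$ is compact. We consider the solutions of energy $E$ of
\begin{equation}\label{eq:newton}
\tfrac{\mathrm D}{\dd t}\dot q=-\nabla V(q),
\end{equation}
and we count them by their images in the energy level. A \emph{brake orbit} is a solution whose velocity vanishes at two different instants. It is periodic, and it oscillates between two points of the boundary of the well.

Seifert \cite{Se} suggested that a well homeomorphic to a disk should contain at least $N$ brake orbits. Liu and Zhang \cite{LZ} proved this for even convex potentials. Giamb\`o, Giannoni and Piccione approached the problem through orthogonal geodesic chords \cite{GGP15}. They obtained $N$ brake orbits for perturbations of rotationally symmetric wells \cite{GGP18}, and proposed a proof of the general case in the preprint \cite{GGP20}. For reversible convex hypersurfaces, Gao and Li \cite{GL2} recently found three brake orbits when $N\ge3$, and $N$ of them in the nondegenerate case.

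This paper does not prove the conjectured lower bound, and does not use it. It deals with the other half of the problem: \emph{which wells have no more than $N$ brake orbits?} The number $N$ comes from the harmonic oscillator
\[
g_0=\text{Euclidean metric of }\R^N,\qquad V_0(q)=\tfrac12\textstyle\sum_j\omega_j^2q_j^2,\qquad\omega_j>0,
\]
with pairwise incommensurable frequencies. Among general hypersurfaces one gets further examples by applying reversible symplectic maps, and Katok \cite{Ka} even found ergodic energy levels with finitely many periodic orbits. Such constructions do not respect the form of \eqref{eq:newton}. Once the metric is given, one has only a function of $N$ variables with which to control a flow in dimension $2N-1$ for all times. One might therefore expect equality in Seifert's estimate to be a rigid property, tied to separation of variables. We show that it is very flexible.

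We call $\omega$ \emph{Diophantine} if there are $\gamma_0,\tau>0$ such that
\begin{equation}\label{eq:dioph}
|k\cdot\omega|\ge\gamma_0|k|^{-\tau}\qquad\text{for all $k\in\Z^N$ with $k\cdot\omega\ne0$},
\end{equation}
and \emph{nonresonant} if $k\cdot\omega\neq0$ for all $k\ne0$. Almost every $\omega$ has both properties. Fix $E>0$ and a closed ball $B$ containing $\{V_0\le E\}$ in its interior. Metrics and potentials are taken in $C^\infty(B)$. A \emph{$\delta$-correction} of $V$ is a smooth function $W$, supported in the layer $\{E-\delta\le V\le E\}$, such that $V+W$ has the same well as $V$. The main result is the following.

\begin{teo}\label{thm:main}
Let $\omega$ be Diophantine and nonresonant, and let $\delta>0$. Every pair $(g,V)$ sufficiently $C^\infty$-close to $(g_0,V_0)$ admits a $\delta$-correction $W$ such that $(g,V+W)$ has exactly $N$ periodic orbits of energy $E$, all of which are brake orbits.

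More precisely, its energy level is the image of that of $(g_0,V_0)$ under a symplectomorphism of $\R^{2N}\setminus\{0\}$ commuting with time reversal, and $W\to0$ in $C^\infty$ as $(g,V)\to(g_0,V_0)$.
\end{teo}

\begin{cor}\label{cor:manifold}
On every Riemannian $N$-manifold there is a smooth potential with a well that is diffeomorphic to a disk and contains exactly $N$ periodic orbits, all of which are brake orbits.
\end{cor}

Thus no assumption on the kinetic energy can improve Seifert's estimate. The proof has two ingredients:
\begin{itemize}
\item the Nash--Moser theorem, with the correction as a counterterm;
\item a tame right inverse for the operator that averages such corrections over the invariant tori.
\end{itemize}
The first is modelled on Guillemin's construction of Zoll metrics \cite{Gu} (see also \cite{AMN,ABB}) and on Moser's counterterms \cite{Mo}. In one degree of freedom, the flexibility of isochronous potentials goes back to Urabe \cite{Ur}. The second ingredient is the heart of the paper. A trajectory is close to the boundary of the well only when it is almost at rest, so that a thin layer sees an invariant torus only near its points of rest. The difficulty lies with the tori that collapse onto tori of lower dimension.

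Resonances lead to a different phenomenon, because the trajectories issuing from the boundary then stay in a set of measure zero. Call $J\subset\{1,\dots,N\}$ \emph{generating} if the $\omega_j$, $j\in J$, generate the group $\Z\omega_1+\dots+\Z\omega_N$. Let $Z\subset\R^N$ be the union of the coordinate subspaces $\R^J$ with $J$ not generating.

\begin{teo}\label{thm:res}
Let $\omega$ be Diophantine, with $\omega_i/\omega_j\notin\mathbb Q$ for $i\ne j$. Let $\delta>0$ and let $\Kcal\subset B\setminus Z$ be compact. Every pair $(g,V)$ that equals $(g_0,V_0)$ outside $\Kcal$ and is sufficiently $C^\infty$-close to it admits a $\delta$-correction $W$ such that $(g,V+W)$ has exactly $N$ brake orbits of energy $E$. Moreover, $W\to0$ in $C^\infty$ as $(g,V)\to(g_0,V_0)$.
\end{teo}

\begin{teo}\label{thm:example}
Let $N\ge5$ and $\varepsilon>0$. There is a smooth potential on Euclidean $\R^N$, with positive definite Hessian, whose level of energy $E$ carries exactly $N$ brake orbits and contains an open set of periodic orbits of relative Liouville measure greater than $1-\varepsilon$.
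\end{teo}

Gao and Li \cite[Example~1.5]{GL1} observed that, among reversible hypersurfaces, finitely many brake orbits do not imply finitely many periodic orbits. Theorem~\ref{thm:example} shows that this occurs, in an extreme form, for Newton's equation.

\section{A tame functional framework}\label{sec:frame}

\subsection{Geometry of the harmonic well}
By scaling, we assume $E=\frac12$. On $T^*\R^N$ we use the coordinates $z=x+iy\in\C^N$, with $x_j=\omega_jq_j$ and $y_j=-p_j$. The unperturbed Hamiltonian is $H_0=\frac12|z|^2$, its level is the unit sphere $\Sigma$, and the boundary of the well is $S=\Sigma\cap\R^N$. Time reversal $\Rcal$ is complex conjugation. A function $f$ is \emph{even} or \emph{odd} if $f\circ\Rcal=f$ or $f\circ\Rcal=-f$.

The torus $(\R/2\pi\Z)^N$ acts symplectically by $\theta\cdot z=(e^{i\theta_j}z_j)_j$, and the flow of $H_0$ is $z\mapsto(t\omega)\cdot z$. Let $\T$ be the closure of $\R\omega$ in this torus, with its normalized Haar measure, and let $\partial_\omega$ be the derivative along the flow.

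Let $\T$ act on a closed manifold. By \eqref{eq:dioph} and Fourier expansion, each smooth $f$ with zero mean on the orbits has a unique primitive $\partial_\omega^{-1}f$ with zero mean, and
\begin{equation}\label{eq:cohom}
\|\partial_\omega^{-1}f\|_k\le C_k\|f\|_{k+k_0}
\end{equation}
for a fixed $k_0$. Here and below, $\|\cdot\|_k$ is the $C^k$ norm. The operator $\partial_\omega^{-1}$ exchanges even and odd functions.

\subsection{Tame maps}
We use the terminology of Hamilton \cite{Ha}, and the following facts from \cite[Part~II]{Ha}. The smooth sections of a vector bundle on a compact manifold with boundary form a tame space, and so do those vanishing to infinite order on the boundary. Subspaces defined by a compact symmetry group are tame. Nonlinear differential operators, composition, inversion of diffeomorphisms and integration over a compact fibre are smooth tame. If a smooth tame family of linear maps has a continuous tame family of inverses, the latter is smooth tame.

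\begin{teo}[{Nash--Moser, \cite[Theorem~III.1.1.3]{Ha}}]\label{thm:NM}
Let $F$ be a smooth tame map between tame spaces, defined near $0$, with $F(0)=0$. Suppose that $\dd F$ has a smooth tame family of right inverses near $0$. Then $F$ has a smooth tame right inverse, defined near $0$ and vanishing at $0$.
\end{teo}

Our maps $F(v,\pi)$ will depend on the parameter $\pi=(g-g_0,V-V_0)$. If $\partial_vF$ has a smooth tame family of right inverses, the theorem applies to $(v,\pi)\mapsto(F(v,\pi),\pi)$. It gives a solution of $F(v,\pi)=0$ for all small $\pi$, with $v\to0$ as $\pi\to0$.

\subsection{The counterterm}
It is convenient to measure the distance to the boundary by the speed rather than by the position. Set
\[
\alpha=x/|x|\in S,\qquad Y=g(q)^{-1/2}y\in\R^N,
\]
so that the kinetic energy is $\frac12|Y|^2$. Fix $s_0\in\left]0,\frac14\right[$ with $\frac12s_0^2\le\delta$. Let $\Wcal$ be the tame space of smooth functions on $S\times\R$ supported in $S\times[0,s_0]$. For $w\in\Wcal$, define near $\Sigma$
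\begin{equation}\label{eq:Hw}
H_w=\tfrac12|Y|^2+V(q)+w(\alpha,|Y|).
\end{equation}
The last term is zero near $x=0$. Since $w$ is flat along $S\times\{0\}$, the function $(a,Y)\mapsto w(a,|Y|)$ is smooth, with $C^k$ norm at most $C_k\|w\|_k$. Hence $H_w$ is even, and it is a smooth tame function of $(w,g,V)$.

\begin{lem}\label{lem:potential}
For $(w,\pi)$ small, $\{H_w=E\}$ is the energy level of $(g,V+W)$ for a $\delta$-correction $W$, which tends to $0$ as $(w,\pi)\to0$. In particular, the two systems have the same orbits of energy $E$.
\end{lem}
\begin{proof}
By flatness, $w(a,\sqrt{2t})$ extends by zero to a smooth function of $(a,t)\in S\times\R$, which is $C^\infty$-small with $w$. Thus $t\mapsto t+w(a,\sqrt{2t})$ is a diffeomorphism of $\R$, equal to the identity outside $[0,\frac12s_0^2]$. Write its inverse as $t\mapsto t-\widehat w(a,t)$. Then $H_w=E$ is equivalent to $\frac12|Y|^2+V+W=E$, where $W=\widehat w(\alpha,E-V)$. Moreover, $E-V-W$ has the sign of $E-V$.
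\end{proof}

\subsection{An inversion lemma}\label{sub:inv}
Throughout, $j\ge j_0$ is an integer and $\lambda=2^j$. Let $S_j$ be standard smoothing operators at frequency $2^j$ on a closed manifold, averaged so as to commute with a given compact group. Put $\Delta_{j_0}=S_{j_0}$ and $\Delta_j=S_j-S_{j-1}$ for $j>j_0$. Then $f=\sum_{j\ge j_0}\Delta_jf$, and
\begin{equation}\label{eq:LP}
\|\Delta_jf\|_k\le C\lambda^kM,\qquad\text{where}\quad M=\lambda^{-r}\|f\|_r .
\end{equation}
Here $k,r\ge0$ are arbitrary integers, except that $r=0$ when $j=j_0$. The constants may depend on $k$ and $r$, but not on $j$ or $j_0$. We keep these conventions below.

\begin{lem}\label{lem:inv}
Let $D=D(\Theta)$ be a smooth tame family of linear operators on a tame space of smooth functions, defined for each large $j_0$. Assume $Df=\sum_{j\ge j_0}\sum_\nu h_{j,\nu}$, where $\nu$ ranges in a fixed finite set. Assume that for each $\nu$ there are $0<c<c'<1$ such that, uniformly in $\Theta$,
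\begin{equation}\label{eq:two}
\|h_{j,\nu}\|_0\le Ce^{-j^{c'}}M,\qquad
\|h_{j,\nu}\|_k\le Ce^{j^c}M\big(\lambda^k+\lambda\|\Theta\|_{k+1}\big).
\end{equation}
Then, for $j_0$ large, $\mathrm{Id}+D$ has a smooth tame family of inverses.
\end{lem}
\begin{proof}
By the first inequality with $r=0$, we may fix $j_0$ so that $\|Df\|_0\le\frac14\|f\|_0$. Now let $k\ge1$, and apply the interpolation inequality
$\|h\|_k\le C(t^k\|h\|_0+t^{-1}\|h\|_{k+1})$ with $t=\lambda j^2e^{j^c}$. Since $c<c'$, we obtain
\[
\|h_{j,\nu}\|_k\le Cj^{-2}M\big(\lambda^k+\|\Theta\|_{k+2}\big).
\]
This holds with $M=\|f\|_0$ and, for $j>j_0$, with $M=\min\{\|f\|_0,\lambda^{-k}\|f\|_k\}$. We use the second value for $j\ge j_k$, where $j_k$ is large, and the first for $j<j_k$. Summation gives
\[
\|Df\|_k\le\tfrac14\|f\|_k+C_k\big(1+\|\Theta\|_{k+2}\big)\|f\|_0 .
\]
By induction, $\|D^nf\|_k\le4^{-n}\|f\|_k+C_kn4^{1-n}(1+\|\Theta\|_{k+2})\|f\|_0$. So the Neumann series converges locally uniformly in each norm, to a continuous tame family of inverses.
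\end{proof}

\section{On the averages of the counterterm over the invariant tori}\label{sec:av}
In this section $\T$ is the full $N$-torus. On $\Sigma\cap\{|y|\le\frac12\}$ we use the coordinates $(x/|x|,y)$. We consider triples $\Theta=(\alpha,Y,\mu)$ of smooth maps on this set, with values in $S$, $\R^N$ and $\R$ respectively, such that:
\begin{itemize}
\item $\alpha$ and $\mu$ are even, $Y$ is odd, and $\alpha|_S=\mathrm{id}$;
\item $\Theta$ lies in a fixed small $C^3$ neighborhood of $(x/|x|,y,1)$.
\end{itemize}
In particular, $\alpha=x+O(|y|^2)$ and $|Y|\ge\frac23|y|$. For $w\in\Wcal$, extend $\mu\,w(\alpha,|Y|)$ by zero to $\Sigma$, and set
\[
(T_\Theta w)(z)=\int_\T\big(\mu\,w(\alpha,|Y|)\big)(\theta\cdot z)\,\dd\theta .
\]

\begin{prop}\label{prop:av}
The family $T_\Theta\colon\Wcal\to C^\infty(\Sigma)^\T$ has a smooth tame family of right inverses.
\end{prop}

Suppose that $w$ is concentrated where $|Y|\sim s$, and consider the torus through $a\in S$. If $|a_i|\gg s$, only the angles $\theta_i$ close to $0$ or $\pi$ contribute. If $|a_i|\ll s$, all angles contribute, and one gets an Abel transform. We will choose $s$ so as to avoid the intermediate case.

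\subsection{The Abel transform}
For even smooth functions on $\R$, the transform $\Acal h(x)=\frac1{2\pi}\int_0^{2\pi}h(x\cos\theta)\,\dd\theta$ is inverted by Schl\"omilch's formula:
\[
\Acal^{-1}h(x)=\frac{\dd}{\dd x}\Big(x\int_0^{\pi/2}h(x\sin\theta)\sin\theta\,\dd\theta\Big).
\]
If $h$ is supported in $[-2\rho,2\rho]$, this becomes, for $x\ge4\rho$,
\[
\Acal^{-1}h(x)=-x\int_0^{2\rho}t\,h(t)\,(x^2-t^2)^{-3/2}\,\dd t .
\]
Assume in addition that $\lambda\rho\ge1$ and $\|h\|_k\le C\lambda^kM$ for all $k$. Using the first formula for $|x|\le4\rho$ and the second elsewhere, we get
\begin{equation}\label{eq:abel}
|\partial^k\Acal^{-1}h(x)|\le C\lambda\rho\,\min\{1,\rho^2/x^2\}\,\lambda^kM .
\end{equation}
For functions on $\R^N$, we denote by $\Acal_J$ the transform in each of the variables $x_i$, $i\in J$.

\subsection{The choice of scales}
Fix $0<c_0<\dots<c_{3N+3}<1$, and set $t_i=\lambda^{-1}\exp(j^{c_i})$. For $l\in\{0,\dots,N\}$, write
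\[
\rho=t_{3l},\qquad\rho'=t_{3l+1},\qquad s=t_{3l+2},\qquad R=t_{3l+3},\qquad P=(\lambda\rho)^N .
\]
If $c_{3l}<c<c'<c_{3l+1}$, then
\begin{equation}\label{eq:scales}
P\le Ce^{j^c},\qquad
\eta:=P\Big(\frac{\rho^2}{\rho'^2}+\frac{\rho'}s+\frac{\lambda s^2}R+s\Big)\le Ce^{-j^{c'}}.
\end{equation}
We take $j_0$ so large that $s$, $s^2/\rho'$ and all the ratios $t_i/t_{i+1}$ are small.

Let $\chi$ be an even cutoff function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $J\subset\{1,\dots,N\}$, put
\[
G_{l,J}(x)=\prod_{i\in J}\chi(x_i/\rho)\prod_{i\notin J}\big(1-\chi(2x_i/R)\big),\qquad G_l=\sum_JG_{l,J}.
\]
The $N+1$ intervals $\left]t_{3l},t_{3l+3}\right[$ are disjoint. For each $x$, one of them contains none of the $N$ numbers $|x_i|$, and for this $l$ we have $G_l(x)=1$. Hence the functions $\chi_{l,J}=G_{l,J}\prod_{l'<l}(1-G_{l'})$ sum to $1$. They are even in each variable, and $\|\chi_{l,J}\|_k\le C\lambda^k$.

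\subsection{The approximate inverse}
Let $f\in C^\infty(\Sigma)^\T$. Restrict $\Delta_jf$ to $S$, extend it homogeneously with degree zero, and multiply it by a fixed radial cutoff equal to $1$ near $S$ and supported in $\frac12\le|x|\le2$. Multiplying by $\chi_{l,J}$, we get functions $f_{j,l,J}$ on $\R^N$. Each is even in every variable, and it defines an invariant function $f_{j,l,J}(|z_1|,\dots,|z_N|)$ on $\Sigma$. Both versions satisfy the bounds \eqref{eq:LP}. They vanish unless $n=N-|J|\ge1$.

Define
\[
\gamma_{j,l,J}(x)=\big(\Acal_J^{-1}f_{j,l,J}\big)(x)\prod_{i\in J}\chi(x_i/\rho').
\]
Applying \eqref{eq:abel} in each variable, we find
\begin{equation}\label{eq:gamma}
\|\gamma_{j,l,J}\|_k\le CP\lambda^kM,\qquad
\|\Acal_J\gamma_{j,l,J}-f_{j,l,J}\|_0\le CPM\rho^2/\rho'^2 .
\end{equation}
Fix a nonzero smooth function $\varphi\ge0$ supported in $[1,2]$. For $a\in S$, let $\Lambda_a=\partial_yY(a)$ and
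\[
b_J(a)=\mu(a)\int_{\R^{J^c}}\varphi(|\Lambda_a\xi|)\,\dd\xi>0 .
\]
Finally, set
\begin{equation}\label{eq:w}
w_{j,l,J}(a,t)=\frac{\gamma_{j,l,J}(a)}{b_J(a)}\;\varphi(t/s)\prod_{i\notin J}\frac{\pi|a_i|}s,
\qquad L_\Theta f=\sum_{j,l,J}w_{j,l,J}.
\end{equation}
The absolute values are harmless, because $|a_i|\ge R/2$ on the support, for $i\notin J$. The function $b_Jw_{j,l,J}$ does not depend on $\Theta$, and its $C^k$ norm is at most $C\lambda^{k+N+1}M$. Taking $r=k+N+2$ in \eqref{eq:LP}, we see that $L_\Theta$ is a smooth tame family with values in $\Wcal$.

\begin{lem}\label{lem:error}
The functions $h=T_\Theta w_{j,l,J}-f_{j,l,J}$ satisfy \eqref{eq:two}.
\end{lem}
\begin{proof}
We omit the indices of $w_{j,l,J}$ and $\gamma_{j,l,J}$. On the support of $I=\mu\,w(\alpha,|Y|)$ we have
\begin{equation}\label{eq:supp}
|y|\le3s,\qquad\alpha=x+O(s^2),\qquad|x_i|\le3\rho'\ \ (i\in J),\qquad|x_i|\ge R/3\ \ (i\notin J).
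\end{equation}

\emph{The $C^k$ estimate.} Each derivative of one of the factors $\gamma$, $\varphi(t/s)$, $|a_i|$ in \eqref{eq:w} costs at most $C\lambda$. By the chain rule and interpolation of the norms of $\Theta$,
\[
|\partial^kI(z)|\le CPM\big(\lambda^k+\lambda\|\Theta\|_{k+1}\big)\prod_{i\notin J}\frac{|z_i|}s .
\]
By \eqref{eq:supp}, the set of $\theta$ such that $\theta\cdot z\in\operatorname{supp}I$ has measure at most $C\prod_{i\notin J}(s/|z_i|)$. Since $\T$ acts by isometries, the second inequality in \eqref{eq:two} follows from \eqref{eq:scales}.

\emph{The $C^0$ estimate.} It suffices to evaluate $h$ at points $a\in S$ with $a_i\ge0$. We may assume that $a_i\le4s$ for $i\in J$ and $a_i\ge R/3$ for $i\notin J$, since otherwise both terms of $h$ vanish. Write $z=\theta\cdot a$.

For $i\notin J$ we replace $\theta_i$ by the variable $\xi_i=y_i/s\in[-3,3]$. There are two branches, on which
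\[
x_i=\pm a_i+O(s^2/R),\qquad|\dd\theta_i|=s\,\dd\xi_i/|x_i| .
\]
Fix one of the $2^n$ choices of branches. Then $z$ stays within $O(s)$ of a fixed point $\bar a\in S$. The contribution of this choice to $T_\Theta w(a)$ is $2^{-n}$ times the mean, over $\theta_J=(\theta_i)_{i\in J}$, of
\[
\int\gamma(\alpha)\,\varphi(|Y|/s)\,\frac{\mu}{b_J(\alpha)}\prod_{i\notin J}\frac{|\alpha_i|}{|x_i|}\;\dd\xi .
\]
In this integral,
\[
\gamma(\alpha)=\gamma(a_J\cos\theta_J,a_{J^c})+O\Big(\frac{PM\lambda s^2}R\Big),\qquad
\frac{|\alpha_i|}{|x_i|}=1+O\Big(\frac{s^2}R\Big),
\]
\[
\frac\mu{b_J(\alpha)}=\frac{\mu(\bar a)}{b_J(\bar a)}+O(s),\qquad Y=\Lambda_{\bar a}y+O(s^2).
\]
Where $\gamma(a_J\cos\theta_J,a_{J^c})\ne0$ we have $|x_i|\le2\rho'$ for $i\in J$. There $y_i=\epsilon_ia_i+O(\rho')$, where $\epsilon_i$ is the sign of $\sin\theta_i$. The variables $\epsilon_i$ and $\cos\theta_i$ are independent for the Haar measure. Therefore the contribution equals $2^{-n}m\,\Acal_J\gamma(a)+O(\eta M)$, where $m$ is the mean, over the signs $\epsilon$, of
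\[
\frac{\mu(\bar a)}{b_J(\bar a)}\int_{\R^{J^c}}\varphi\big(|\Lambda_{\bar a}(\epsilon a_J/s,\xi)|\big)\,\dd\xi .
\]
The number $m$ is bounded, and $m=1+O(|a_J|/s)$ by the definition of $b_J$. By \eqref{eq:gamma}, we may replace $\Acal_J\gamma(a)$ by $f_{j,l,J}(a)$, with an error $O(\eta M)$. The latter vanishes unless $|a_J|\le C\rho$, so we may then replace $m$ by $1$. Summing over the $2^n$ choices, we get $|h(a)|\le C\eta M$, and \eqref{eq:scales} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:av}]
By Lemmas~\ref{lem:inv} and~\ref{lem:error}, for $j_0$ large $T_\Theta L_\Theta$ has a smooth tame family of inverses. Take $L_\Theta(T_\Theta L_\Theta)^{-1}$.
\end{proof}

\section{Proof of the main Theorem}

\subsection{Reversible symplectic maps}
Extend a small odd function $u\in C^\infty(\Sigma)$ homogeneously with degree $2$, and let $X_u$ be its Hamiltonian vector field. The maps $A_u^\pm=\mathrm{id}\pm\frac12X_u$ are diffeomorphisms of $\C^N\setminus\{0\}$, homogeneous of degree $1$ and commuting with $\Rcal$. The Cayley transform
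\[
\Phi_u=A_u^+\circ(A_u^-)^{-1}
\]
is symplectic, and it depends on $u$ in a smooth tame way.

Differentiate $\Phi_u\circ A_u^-=A_u^+$ in a direction $\dot u$. Since $A_u^++A_u^-=2\,\mathrm{id}$, we get $\dot\Phi\circ A_u^-=(\dd A_u^-)^{-1}X_{\dot u}$. As $\dd A_u^-$ is the symplectic adjoint of $\dd A_u^+$, this says that $\dot\Phi\circ\Phi_u^{-1}$ is the Hamiltonian field of $\dot u\circ(A_u^+)^{-1}$. Hence
\begin{equation}\label{eq:var}
\big(\partial_u(H_0\circ\Phi_u^{-1})\,\dot u\big)\circ\Phi_u=\partial_\omega\big(\dot u\circ(A_u^-)^{-1}\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
The level $\{H_w=E\}$ is a radial graph over $\Sigma$. Let $\widehat H_w$ be the homogeneous function of degree $2$ that equals $E$ on it. It is obtained by inverting $r\mapsto H_w(rz)$, so it is a smooth tame function of $(w,\pi)$. We want to solve
\[
F(u,w,\pi):=H_0\circ\Phi_u^{-1}-\widehat H_w=0 .
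\]
The values of $F$ are even homogeneous functions, which we identify with their restrictions to $\Sigma$. Clearly $F(0,0,0)=0$.

For $z\in\Sigma$, let $Q(z)$ be the radial projection of $\Phi_u(z)$ onto $\{H_w=E\}$. At a point $\zeta$ of this level, implicit differentiation gives $\partial_w\widehat H_w\,\dot w=\dot w(\alpha,|Y|)/\dd H_w(\zeta)\zeta$. By homogeneity, on $\Sigma$ we have
\[
(\partial_w\widehat H_w\,\dot w)\circ\Phi_u=\mu\,\dot w(\alpha\circ Q,|Y\circ Q|),
\]
where $\mu$ is even, is close to $1$, and is smooth tame in $(u,w,\pi)$. By \eqref{eq:var}, the linearized equation $\partial_{(u,w)}F\,(\dot u,\dot w)=f$ reads
\begin{equation}\label{eq:lin}
\partial_\omega\big(\dot u\circ(A_u^-)^{-1}\big)=f\circ\Phi_u+\mu\,\dot w(\alpha\circ Q,|Y\circ Q|)\qquad\text{on }\Sigma .
\end{equation}

The map $Q$ commutes with $\Rcal$, and $\beta=\alpha\circ Q|_S$ is a diffeomorphism of $S$ close to the identity. So Proposition~\ref{prop:av} applies to $\Theta=(\beta^{-1}\circ\alpha\circ Q,\,Y\circ Q,\,\mu)$. After composition with $\beta^{-1}$, it provides $\dot w\in\Wcal$ such that the right-hand side $G$ of \eqref{eq:lin} has zero mean on every torus. Since $G$ is even, the homogeneous extension of $\partial_\omega^{-1}G$ is odd, and its composition with $A_u^-$ is the required $\dot u$. By \eqref{eq:cohom}, we have obtained a smooth tame family of right inverses.

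Theorem~\ref{thm:NM} now gives, for each small $\pi$, a small pair $(u,w)$ with $\Phi_u(\Sigma)=\{H_w=E\}$. Let $W$ be as in Lemma~\ref{lem:potential}. Being symplectic, $\Phi_u$ maps orbits to orbits. The only closed orbits on $\Sigma$ are the $N$ coordinate circles. Each contains two fixed points of $\Rcal$, and so does its image, which is therefore a brake orbit.\qed

\subsection{Proof of Corollary~\ref{cor:manifold}}
In normal coordinates at a point of $(M,g)$, the metrics with coefficients $g_{ij}(\epsilon q)$ converge to $g_0$ in $C^\infty(B)$ as $\epsilon\to0$. Apply Theorem~\ref{thm:main} to one of them, with $V=V_0$. Then take the potential $(V_0+W)(q/\epsilon)$ on $\epsilon B$, extended to $M$ with values greater than $E$. The map $(q,p)\mapsto(\epsilon q,p)$ matches the orbits of the two systems.\qed

\section{The resonant case}
We now prove Theorem~\ref{thm:res}. The torus $\T$ has dimension $m\ge2$, possibly less than $N$. We control only the trajectories that start at rest, by means of a Hamilton--Jacobi equation on $S\times\T$.

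\subsection{Supports and symmetries}
Regard $\Kcal$ as a set in the coordinates $x$, and put
\[
\kappa(x)=\sum_{J\text{ generating}}\ \prod_{i\in J}x_i^2 .
\]
This function vanishes exactly on $Z$, and it is nondecreasing in each $|x_i|$. Choose a regular value $\kappa_0>0$ of $\kappa|_S$, smaller than $\min_\Kcal\kappa$ and than $\max_S\kappa$, and set $K=\{a\in S:\kappa(a)\ge\kappa_0\}$. We multiply the parameter $\pi$ by a fixed cutoff, equal to $1$ on $\Kcal$ and supported in $\{\kappa>\kappa_0\}$. This does not change the perturbations considered in the theorem.

The group $\Gamma=\{\theta\in\T:2\theta=0\}$ acts on $S$ by sign changes, and on $S\times\T$ by $\sigma(a,\theta)=(\sigma\cdot a,\theta+\sigma)$. If $J$ is generating, every coordinate of $\theta\in\T$ is an integer combination of the $\theta_i$, $i\in J$. Consequently, for $a$ in a neighborhood of $K$,
\begin{equation}\label{eq:free}
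|\operatorname{Im}(\theta\cdot a)|\ge C^{-1}\dist(\theta,\Gamma).
\end{equation}
We use the following tame spaces:
\begin{itemize}
\item $\Fcal$, the smooth functions on $S$ supported in $K$;
\item $\Ecal^\pm$, the $\Gamma$-invariant smooth functions on $S\times\T$, supported in $K\times\T$, that are even ($+$) or odd ($-$) in $\theta$;
\item $\mathcal X^\pm$, the analogous spaces of vector fields tangent to the factor $S$.
\end{itemize}

On $\Fcal$ we replace $S_j$ by $\big(1-\chi(2^j(\kappa-\kappa_0))\big)\mathbf 1_K\,S_j$. The estimate \eqref{eq:LP} remains valid. Indeed, $f\in\Fcal$ is flat on $\partial K$, so that $|\partial^kS_jf|\le C\lambda^{k-r}\|f\|_r$ within distance $C/\lambda$ of $\partial K$. Now $\Delta_jf$ is supported in $\{\kappa\ge\kappa_0+\lambda^{-1}\}$. Define a tame linear map $L\colon\Fcal\to\Wcal$ by
\[
(Lf)(a,t)=\sum_{j\ge j_0}\lambda^m\varphi(\lambda t)\,\Delta_jf(a).
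\]
On the support of $Lf$ we have $t\le2^{1-j_0}$ and $\kappa(a)\ge\kappa_0+t/2$. On the other hand, at a point $z=\theta\cdot a$ with $a\notin K$ we have $\kappa(x)\le\kappa(a)<\kappa_0$. There $Y=y$ and, if $y$ is small, $\kappa(\alpha)<\kappa_0+C|y|^2$. So for $j_0$ large,
\begin{equation}\label{eq:untouched}
H_{Lf}=H_0\quad\text{near }\theta\cdot a,\qquad\text{for all $a\in S\setminus K$ and $\theta\in\T$}.
\end{equation}

\subsection{The Hamilton--Jacobi equation}
For small $\xi\in T_a^*S$ and $e\in\R$, let $\Xi(a,\xi,e)$ be the following covector at the point $x=ra$. It vanishes on the radial direction, and its pull-back by $a\mapsto ra$ is $\xi$. The number $r$, close to $1$, is determined by the condition $H_0\circ\Xi=E+e$.

The map $\Xi$ pulls back $p\,\dd q$ to $\xi\,\dd a$. Hence
\begin{equation}\label{eq:chart}
(a,t,\xi,e)\longmapsto(t\omega)\cdot\Xi(a,\xi,e)
\end{equation}
pulls back $\dd p\wedge\dd q$ to $\dd\xi\wedge\dd a+\dd e\wedge\dd t$. It is thus a local symplectomorphism near the zero section of $T^*(S\times\R)$. Moreover, $\Xi$ commutes with sign changes, and $\Rcal\,\Xi(a,\xi,e)=\Xi(a,-\xi,e)$.

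For small $u\in\Ecal^-$, set
\[
Q_u(a,\theta)=\theta\cdot\Xi(a,\dd_au,\partial_\omega u).
\]
This map is $\Gamma$-invariant, and $Q_u(a,-\theta)=\Rcal Q_u(a,\theta)$. So its momentum vanishes for $\theta\in\Gamma$. By $C^1$-closeness and \eqref{eq:free},
\begin{equation}\label{eq:free2}
|Y\circ Q_u(a,\theta)|\ge C^{-1}\dist(\theta,\Gamma)\qquad\text{for $a$ near $K$}.
\end{equation}
By \eqref{eq:untouched}, the formula
\[
F(u,f,\pi)=H_{Lf}\circ Q_u-E
\]
defines a smooth tame map with values in $\Ecal^+$, and $F(0,0,0)=0$. Its derivative has the form
\begin{equation}\label{eq:linres}
\partial_{(u,f)}F\,(\dot u,\dot f)=c\,(\partial_\omega+v)\dot u+(L\dot f)(\alpha,|Y|)\circ Q_u .
\end{equation}
Here $c$ and $cv$ are the derivatives of $H_{Lf}(\theta\cdot\Xi)$ with respect to $e$ and $\xi$. The function $c$ is even, $\Gamma$-invariant and close to $1$, and $v\in\mathcal X^-$ is small. The next lemma removes $v$.

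\begin{lem}\label{lem:conj}
For small $v\in\mathcal X^-$ there is a $\Gamma$-equivariant diffeomorphism $\Psi(a,\theta)=(\psi(a,\theta),\theta)$ of $S\times\T$ such that $\partial_\omega\psi=v\circ\Psi$. The map $\psi$ is even in $\theta$, and $\psi(a,\theta)=a$ for $a\notin K$. Moreover, $\Psi$ is smooth tame in $v$, and it is the identity for $v=0$.
\end{lem}
\begin{proof}
For small $\zeta\in\mathcal X^+$, put $\psi=(a+\zeta)/|a+\zeta|$ and $v(\zeta)=(\partial_\omega\psi)\circ\Psi^{-1}\in\mathcal X^-$. Write a variation of $\psi$ as $(\partial_a\psi)\zeta'$, with $\zeta'\in\mathcal X^+$. Differentiating $v\circ\Psi=\partial_\omega\psi$, and using $\partial_\omega\partial_a\psi=(\partial_av\circ\Psi)\,\partial_a\psi$, we get
\[
\dot v\circ\Psi=(\partial_a\psi)\,\partial_\omega\zeta'.
\]
The field $(\partial_a\psi)^{-1}\dot v\circ\Psi$ is odd, so it has zero mean. By \eqref{eq:cohom}, this equation has a smooth tame solution operator, and Theorem~\ref{thm:NM} applies.
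\end{proof}

\begin{prop}\label{prop:res}
For $j_0$ large, the operators \eqref{eq:linres} have a smooth tame family of right inverses near $(u,f,\pi)=0$.
\end{prop}
\begin{proof}
Let $\phi\in\Ecal^+$ be the right-hand side. By Lemma~\ref{lem:conj}, we have to solve
\begin{equation}\label{eq:linres2}
\partial_\omega(\dot u\circ\Psi)=(\phi/c)\circ\Psi-I_{\dot f},\qquad
I_{\dot f}=\big(c^{-1}(L\dot f)(\alpha,|Y|)\circ Q_u\big)\circ\Psi .
\end{equation}
Both terms on the right belong to $\Ecal^+$. So it suffices to choose $\dot f$ such that the mean of $I_{\dot f}$ over $\T$ equals the mean $\bar\phi$ of $(\phi/c)\circ\Psi$. Note that $\bar\phi\in\Fcal$ is $\Gamma$-invariant.

Let $\Ocal$ be a small neighborhood of $0$ in $\T$, and let $\psi_0=\psi(\cdot,0)$. On $S\times\Ocal$, let $\Theta=(\tilde\alpha,\tilde Y,\mu)$ be the value of $(\alpha\circ Q_u,\,Y\circ Q_u,\,1/c)$ at $\Psi(\psi_0^{-1}a,\theta)$. Then $\tilde\alpha$ is even in $\theta$, $\tilde\alpha(a,0)=a$, and $\tilde Y$ is odd. For $a$ near $K$, define
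\[
b(a)=\mu(a,0)\int_{\operatorname{Lie}\T}\varphi\big(|\partial_\theta\tilde Y(a,0)\vartheta|\big)\,\dd\vartheta,\qquad
T\dot f(a)=\frac1{b(a)}\int_\Ocal\mu\,(L\dot f)(\tilde\alpha,|\tilde Y|)\,\dd\theta .
\]
By \eqref{eq:free2}, $b$ is finite and positive. By \eqref{eq:untouched}, $T$ maps $\Fcal$ to itself.

In the $j$-th term of $T\dot f$, substitute $\theta=\vartheta/\lambda$. By \eqref{eq:free2}, $\vartheta$ stays in a bounded set, on which
\[
\tilde\alpha=a+O(\lambda^{-2}),\qquad
\lambda\tilde Y=\partial_\theta\tilde Y(a,0)\vartheta+O(\lambda^{-1}),\qquad
\mu=\mu(a,0)+O(\lambda^{-1}).
\]
So this term differs from $\Delta_j\dot f$ by $O(M/\lambda)$ in $C^0$. Its $C^k$ norm is at most $CM(\lambda^k+\lambda\|\Theta\|_{k+1})$, by the chain rule, because the factor $\lambda^m$ is compensated by the measure of the support in $\theta$. By Lemma~\ref{lem:inv}, $T$ has a smooth tame family of inverses.

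For $j_0$ large, $I_{\dot f}$ is supported where $\theta\in\Gamma+\Ocal$. By $\Gamma$-invariance, its mean at $a$ is $\sum_{\sigma\in\Gamma}(b\,T\dot f)(\psi_0(\sigma\cdot a))$. Therefore we may take
\[
\dot f=T^{-1}\Big(\frac{\bar\phi\circ\psi_0^{-1}}{|\Gamma|\,b}\Big).
\]
Then \eqref{eq:linres2} and \eqref{eq:cohom} give $\dot u\in\Ecal^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:res}}
By Proposition~\ref{prop:res} and Theorem~\ref{thm:NM}, for each small $\pi$ there is a small pair $(u,f)$ with $H_{Lf}\circ Q_u=E$. Let $W$ be given by Lemma~\ref{lem:potential}, with $w=Lf$.

The function $u(a,t\omega)$ on $S\times\R$ solves the Hamilton--Jacobi equation in the chart \eqref{eq:chart}, so the graph of its differential is invariant. Thus the trajectory starting at $Q_u(a_0,0)$ has the form $Q_u(a,t\omega)$, where $\dot t=c>0$ and $\dot a=cv$. The point $Q_u(a_0,0)$ is the point of rest on the ray through $a_0$. Hence every trajectory starting at rest is obtained in this way.

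Suppose $a_0\in K$. Then $a$ remains in $K$, because $v$ vanishes outside $K\times\T$. By \eqref{eq:free2}, the trajectory can be at rest only when $t\omega\in\Gamma$. Since $\omega_1/\omega_2$ is irrational, this forces $t=0$. So the trajectory is not a brake orbit.

Suppose $a_0\notin K$. By \eqref{eq:untouched}, the trajectory is that of the oscillator, and it is a brake orbit exactly when $a_0$ lies on a coordinate axis. The axes lie in $Z$, so they do not meet $K$. Hence there are exactly $N$ brake orbits.\qed

\section{Wells with few brake orbits and many periodic orbits}
We conclude with the proof of Theorem~\ref{thm:example}. Consider the vectors
\[
n_1,\dots,n_5=(1,0),\ (0,1),\ (1,1),\ (1,2),\ (2,1),\qquad n_i=(i-3,1)\quad(6\le i\le N),
\]
and set $\omega_i=n_i\cdot(1,\sqrt2)$. These frequencies satisfy \eqref{eq:dioph} and are pairwise incommensurable, and $\T=\{(n_i\cdot\vartheta)_i:\vartheta\in\R^2\}$. Among $n_1,\dots,n_5$, the only pairs that are not bases of $\Z^2$ have indices $\{1,4\}$, $\{2,5\}$ and $\{4,5\}$. So any three of the first five indices form a generating set.

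Call $z'=(z_1,\dots,z_5)\in\C^5$ \emph{good} if, at every point of its $\T$-orbit, at least three of the real parts and at least one of the imaginary parts are nonzero. The good points form an open invariant set. This set has full measure: since $\dim\T=2$, three real parts, or three imaginary parts, can vanish together on the orbit only if some $z_i$ is zero or the arguments of the $z_i$ lie in a null set.

Choose $\T$-invariant open sets $\Ocal_1\Subset\Ocal_2$, relatively compact in the good set, such that $\{z\in\Sigma:z'\in\Ocal_1\}$ has relative measure greater than $1-\varepsilon$. Choose $\delta>0$ with $\frac12|\operatorname{Im}z'|^2>\delta$ on $\overline{\Ocal_2}$. Let $B'$ be a closed ball in the interior of $B$, containing $\{V_0\le E\}$ in its interior. The set
\[
\Kcal_0=\big\{q\in B':(x_1,\dots,x_5)\in\operatorname{Re}\overline{\Ocal_2}\big\}
\]
is compact and disjoint from $Z$. Let $\chi_0$ be a cutoff, equal to $1$ near $\Kcal_0$, whose support $\Kcal$ lies in the interior of $B$ and misses $Z$.

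Let $\varrho$ be a rational number close to $\sqrt2$, and put
\[
\omega_i'=n_i\cdot(1,\varrho),\qquad V'=\tfrac12\textstyle\sum_i\omega_i'^2q_i^2,\qquad V=V_0+\chi_0\,(V'-V_0).
\]
By Theorem~\ref{thm:res}, there is a small $\delta$-correction $W$ such that $V+W$ has exactly $N$ brake orbits of energy $E$. This potential is $C^2$-close to $V_0$ and extends by $V_0$ outside $B$, so its Hessian is positive definite.

Let $\Omega$ be the set of points of the energy level of $V'$ such that $(\omega_j'q_j-ip_j)_{j\le5}\in\Ocal_1$. Since $\R\omega'\subset\T$, this set is invariant under the flow of $V'$, and all its orbits are periodic. For $\varrho$ close to $\sqrt2$, every $(q,p)\in\Omega$ satisfies $q\in\Kcal_0$ and $E-V(q)=\frac12|p|^2>\delta$. Hence $V+W=V'$ near $q$. So $\Omega$ is an open set of periodic orbits in the energy level of $V+W$.

As $\varrho\to\sqrt2$, both $V'$ and $V+W$ converge to $V_0$ in $C^\infty(B)$. The relative Liouville measure of $\Omega$ is therefore eventually greater than $1-\varepsilon$.\qed

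\end{document}
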